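\documentclass[11pt]{article}
\usepackage{amsmath, amsthm}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{lemma}{\bf Lemma}

\begin{document}
\title{One Comparison Suffices for Yu's Counter-Examples to Brown's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yu (2011) found a class of inter-renewal distributions that are not DFR (decreasing failure rate) and yet have concave renewal functions, contrary to a conjecture of Brown (1981). We give a short proof for the whole class by comparing the derivative of the renewal density with a step function. The proof also makes Yu's smallness conditions explicit. A counter-example in closed form is included.
\end{abstract}

\section{Introduction}
How much does the shape of a renewal function say about the failure rate behind it? By a theorem of Brown (1980), a decreasing failure rate (DFR) makes the renewal function concave, and Brown (1981) conjectured that the two properties are equivalent. Shanthikumar (1988) refuted the discrete version; see Kijima (1992) for further discussion. The conjecture itself was refuted by Yu (2011), who showed that concavity survives when a small bump is inserted into a decreasing failure rate.

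Yu's proof, the only earlier one we know of, follows the sign of $m'$, the derivative of the renewal density, through four consecutive intervals. It alternates between two integral formulas for $m'$. Three intervals are handled by deriving a contradiction at the first point where $m'$ ceases to be negative. The remaining one needs a sharpened bound from the preceding interval, a limit in the size of the bump, and a continuity argument, which leaves the admissible size unspecified.

Here these steps are replaced by a single comparison on the whole half-line. We put a free constant into the renewal equation, and this reduces an upper bound on $m'$ to a pointwise inequality in which $m$ does not appear. For a step function as the bound, that inequality can be read off from Yu's hypotheses. Section~2 states the result with explicit constants and applies it to an example that Yu checked numerically. The proof is in Section~3 and uses only the renewal equation. Section~4, which is independent of the proof, gives a counter-example whose renewal density is an elementary function.

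\section{Decreasing renewal densities}
Let $f$ be a positive, continuous probability density on $\mathbf{R}_+=[0,\infty)$, with distribution function $F$, survival function $\bar F=1-F$ and hazard rate $r=f/\bar F$. Put $a=f(0)=r(0)$ and write $(v*w)(t)=\int_0^t v(t-x)w(x)\,{\rm d}x$. The renewal density $m$ is the continuous solution of
\begin{equation}
\label{renewal}
m=f+m*f.
\end{equation}
The renewal function $M(t)=\int_0^t m(x)\,{\rm d}x$ is concave exactly when $m$ decreases, and $F$ is DFR exactly when $r$ decreases.

The following is Proposition~1 of Yu (2011), with ``small enough'' replaced by the bounds (\ref{small}).

\begin{proposition}
\label{main}
Let $0<t_1<t_2<t_3<\infty$, and let $f$ as above be continuously differentiable on each of $I_0=[0,t_1]$, $I_1=[t_1,t_2]$, $I_2=[t_2,t_3]$ and $I_3=[t_3,\infty)$. Suppose that
\begin{itemize}
\item[(i)] $r'<0$ on $I_0$;
\item[(ii)] $r(t)=\lambda/(1-\epsilon e^{\lambda t})$ on $I_1$, where $\lambda>0$ and $0<\epsilon<1$;
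\item[(iii)] $r'\leq r^2-ar$ on $(t_2,t_3)$;
\item[(iv)] $r(t_3)\leq r(t_1)$, and $r'\leq 0$ on $I_3$.
\end{itemize}
Set $\kappa=\min_{I_0}(-r'\bar F)>0$. Then $m$ is strictly decreasing on $\mathbf{R}_+$ whenever
\begin{equation}
\label{small}
t_2-t_1\leq \frac{t_1}{2}\quad{\rm and}\quad
\epsilon\leq \frac{\kappa}{a^2}\int_{t_1/2}^{t_1}[r(x)-r(t_1)]\bar F(x)\,{\rm d}x.
\end{equation}
\end{proposition}

Both bounds in (\ref{small}) are positive and depend only on the restriction of $r$ to $I_0$. Since (ii) makes $r$ strictly increasing on $I_1$, each of these distributions contradicts Brown's conjecture.

The bound on $\epsilon$ enters the proof only through its consequence
\begin{equation}
\label{weak}
a[f(t_1)-\lambda\bar F(t_1)]\leq \kappa\int_{t_1/2}^{t_1}[f(x)-\lambda\bar F(x)]\,{\rm d}x,
\end{equation}
so (\ref{weak}) may be checked instead. Consider the distribution in Figure~1 of Yu (2011), which satisfies (i)--(iv) with $t_1=1$ and $t_2=3/2$. It has $\bar F(t)=(1+e^{-t})/2$ on $I_0$ and $\lambda=1/(1+1.04e)$. Here $a=1/2$ and $\kappa=1/(2+2e)$. The left side of (\ref{weak}) is $\lambda/100<0.0027$, and the right side is
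$$\frac{(1-\lambda)(e^{-1/2}-e^{-1})-\lambda/2}{4(1+e)}>0.0030.$$
Thus the renewal density in that example decreases, and there is no need to solve (\ref{renewal}) numerically.

\section{Proof of Proposition \ref{main}}
From now on primes denote right derivatives. For a constant $c$ define
\begin{equation}
\label{gh}
g_c=f-c\bar F=(r-c)\bar F,\qquad h_c=g_c'+ag_c=[r'+(r-c)(a-r)]\bar F.
\end{equation}
The comparison we need is the following.

\begin{lemma}
\label{lem}
Let $f$ be positive, continuous and piecewise $C^1$, and let $b$ be a bounded measurable function on $\mathbf{R}_+$. Suppose that for every $t\geq 0$ there is a number $c$, with $0\leq c\leq \min_{[0,t]}r$, such that
\begin{equation}
\label{test}
h_c(t)+b(t)\leq (b*g_c)(t).
\end{equation}
Then $m'\leq -b$ on $\mathbf{R}_+$.
\end{lemma}

The proof starts from a formula for $m'$, equation (\ref{mprime}) below. Its cases $c=0$ and $c=r(t)$ are the two formulas of Yu (2011), who traces the second to Kaluza (1928), and the general case is an affine combination of them. The closing supremum argument is standard for Volterra inequalities. The simplification comes from the function $b$ and from leaving $c$ free.

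\begin{proof}[Proof of Lemma \ref{lem}]
Integrating (\ref{renewal}) gives $\bar F+m*\bar F=1$. Subtracting $c$ times this from (\ref{renewal}), we get $m-c=g_c+m*g_c$. Now $m(0)=a$, and $m$ is piecewise $C^1$ because $m-f=m*f$ has the continuous derivative $am+m*f'$. Hence, for every constant $c$,
\begin{equation}
\label{mprime}
m'=h_c+m'*g_c.
\end{equation}
Put $u=m'+b$. For each $t$ and the corresponding $c$, (\ref{mprime}) and (\ref{test}) give
\begin{equation}
\label{sub}
u(t)=(h_c+b-b*g_c)(t)+(u*g_c)(t)\leq (u*g_c)(t),
\end{equation}
where $0\leq g_c\leq f$ on $[0,t]$. So for any $T>0$ the finite number $S=\sup_{[0,T]}\max(u,0)$ satisfies $S\leq SF(T)$. As $F(T)<1$, we have $S=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Take $b=\kappa$ on $[0,t_1)$ and $b=0$ elsewhere. On $I_1$, Condition (ii) gives $r'=r(r-\lambda)$, which says that $g_\lambda$ is constant there. Choose $c$ as follows, and compute $h_c(t)$ from (\ref{gh}):
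$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|l}
t & c & h_c(t)\\ \hline
{[0,t_1)} & r(t) & r'(t)\bar F(t)\leq -\kappa\\
{[t_1,t_2)} & \lambda & a g_\lambda(t_1)\\
{[t_2,t_3)} & 0 & [r'(t)-r^2(t)+ar(t)]\bar F(t)\leq 0\\
{[t_3,\infty)} & r(t) & r'(t)\bar F(t)\leq 0
\end{array}
$$
In each row $c\leq\min_{[0,t]}r$. Indeed, $r$ decreases on $I_0$ and on $I_3$, and $r\geq r(t_1)\geq\max(\lambda,r(t_3))$ on $[0,t_2]$. Also $r\geq r(t_3)$ on $I_2$, since at a lower minimum we would have $r<a$ and hence $r'<0$ by (iii).

Because $b*g_c\geq 0$ at $t$, the table gives (\ref{test}) in all rows but the second. For that row, $r-\lambda=\epsilon e^{\lambda t}r$ on $I_1$, and $\bar F(t_1)\leq e^{-\lambda t_1}$ as $r\geq\lambda$ on $I_0$. Therefore (\ref{small}) yields
$$a g_\lambda(t_1)=a\epsilon\, r(t_1)e^{\lambda t_1}\bar F(t_1)\leq \epsilon a^2
\leq \kappa\int_{t_1/2}^{t_1}g_\lambda(x)\,{\rm d}x,$$
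which is (\ref{weak}). Since $t-t_1\leq t_1/2$, the last term is at most $\kappa\int_{t-t_1}^{t}g_\lambda(x)\,{\rm d}x=(b*g_\lambda)(t)$. Thus (\ref{test}) always holds, and Lemma~\ref{lem} gives $m'\leq -b\leq 0$.

To see that the decrease is strict, note that $g_c>0$ on $[0,\min(t,t_1))$ in every row, by (i). So (\ref{test}) is strict for $0<t<t_1$, and $u<0$ there by (\ref{sub}). The same inequality (\ref{sub}) then extends $u<0$ from $(0,nt_1)$ to $(0,(n+1)t_1)$ for every $n\geq 1$.
\end{proof}

\section{A counter-example in closed form}
The relation $\bar F+m*\bar F=1$, with $m$ decreasing, also occurs in the theory of $p$-functions (Kingman 1964), of special subordinators (Song and Vondra\v{c}ek 2010), and of kernels with a nonincreasing resolvent of the first kind (Alfonsi 2023). Kingman's basic examples are diagonal transition functions of Markov chains, and finite chains suggest trying a rational Laplace transform. This leads to a quick disproof of Brown's conjecture for a reader who wants just one example. The example is analytic and lies outside the class in Proposition~\ref{main}.

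\begin{proposition}
The function $\bar F(t)=(e^{-t}-2e^{-3t}+9e^{-5t})/8$ is a survival function that is not DFR. Its renewal density is $m(t)=[15+(5+6t)e^{-2t}]/4$, which is strictly decreasing.
\end{proposition}

\begin{proof}
We have $\bar F(0)=1$, $\bar F(\infty)=0$, and
$$f(t)=-\bar F'(t)=\tfrac18 e^{-t}\left[(1-3e^{-2t})^2+36e^{-4t}\right]>0.$$
Since $f(t)-\bar F(t)=e^{-3t}(9e^{-2t}-1)/2$, the hazard rate is below $1$ for $t>\log 3$. It tends to $1$ as $t\to\infty$, so it is not decreasing. The Laplace transform of $\bar F$ is $(s+2)^2/[(s+1)(s+3)(s+5)]$. By $\bar F+m*\bar F=1$, that of $m$ is
$$\frac{(s+1)(s+3)(s+5)}{s(s+2)^2}-1=\frac{15}{4s}+\frac{5}{4(s+2)}+\frac{3}{2(s+2)^2}.$$
Inversion gives the stated $m$, and $m'(t)=-(1+3t)e^{-2t}<0$.
\end{proof}

\end{document}
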